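\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{\hfill $\square$}\vspace{.5cm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Strict ordering of the moment thresholds for a parabolic equation with a white noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat equation on $\Z^d$ with a white noise potential of intensity $b$, and the critical value $b_n$ beyond which the $n$-th moment of the solution is unbounded in time. Greven and den Hollander conjectured that $b_2>b_3>b_4>\cdots$ for every symmetric transient random walk kernel. We prove this for all kernels when $d\ge3$. In dimensions one and two we show that the conjecture is false: an initial segment of the sequence, of arbitrary length, can be constant, although no other coincidence is possible. For the directed polymer in a general i.i.d. environment, we prove that the critical moment exponent is continuous throughout the $L^2$ region.
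\end{abstract}

\section{Introduction}

We are concerned with the behaviour, as $t\to\infty$, of the moments of the solution of the It\^o equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
du(t,x)&=Au(t,x)\,dt+\sqrt b\,u(t,x)\,W(dt,x),\quad t\ge0,\ x\in\Z^d;\\
u(0,x)&=1,\quad x\in\Z^d.
\end{aligned}
\right.
\end{equation}
Here $b>0$, the $W(\cdot,x)$ are independent standard Brownian motions under a probability $P$ with expectation $E$, and
$$Af(x)=\sum_{y\in\Z^d}a(y)\big(f(x+y)-f(x)\big).$$
The kernel $a$ is a symmetric probability whose support generates $\Z^d$. We assume that it is transient, i.e.
\begin{equation}\label{trans}
G:=\int_{\T^d}\frac{dk}{\psi(k)}<\infty,\qquad\text{where }\ \psi(k)=\sum_ya(y)(1-\cos k\cdot y).
\end{equation}
All Haar measures on compact groups are normalized to have mass one. For real $p\ge2$ we define the critical value
$$b_p=\sup\Big\{b>0:\ \sup_{t\ge0}E\,u(t,0)^p<\infty\Big\}.$$

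For integer orders these numbers were studied by Carmona and Molchanov \cite{CM} for the simple random walk, and by Greven and den Hollander \cite{GH} for general kernels. It is proved in \cite{GH} that the $n$-th moment grows exponentially when $b>b_n$, and that $2/G=b_2\le(n-1)b_n<2$. The sequence is obviously nonincreasing, and it is conjectured in \cite{GH} that
\begin{equation}\label{conj}
b_2>b_3>b_4>\cdots
\end{equation}
In other words, the moments should become intermittent one at a time. The bounds just quoted separate $b_n$ from $b_{n+1}$ when $G\le n/(n-1)$. For the simple random walk this requires the dimension to be large in terms of $n$; see the account in \cite[Section 1.3.1]{GHM}.

We will see that there is always a number $\bar p\in[2,\infty)$ such that $p\mapsto b_p$ is constant on $[2,\bar p]$ and strictly decreasing on $[\bar p,\infty)$ (Theorem \ref{th-pbar}). If $d\ge3$, then $\bar p<3$, so that \eqref{conj} holds for every kernel (Theorem \ref{th-d3}). For the simple random walk we even have $\bar p=2$ (Theorem \ref{th-srw}). If $d=1$ or $d=2$, then $\bar p$ can be arbitrarily large, and \eqref{conj} fails (Theorem \ref{th-low}). The same examples contradict a second conjecture of \cite{GH}, according to which weak disorder always extends beyond $b_2$ (Corollary \ref{cor-low}). Finally, for the directed polymer in discrete time, we prove that the critical moment exponent is continuous in the whole $L^2$ region (Theorem \ref{th-disc}).

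Our argument resembles the method by which Pardoux and Piatnitski \cite{PP} show that a random potential averages out. One writes the second moment of the Feynman--Kac functional with two independent copies of the path, and one exploits the fact that they spend little time together. We make a similar computation conditionally. A small increase of $b$ amounts to adding a weak independent potential. Given the original potential, the new one is seen along paths drawn from a random measure, and its effect is controlled by the collision time of two such paths. H\"older's inequality then trades a little integrability for the slack which is available in the second moment. The argument stops only when there is no slack, that is at $b_2$. What happens there is decided by a problem of three or more particles.

Several related results are known. That weak disorder extends beyond $b_2$ was proved for strongly transient walks in \cite{BGH} and for the simple random walk in \cite{BS1,BS2}; see \cite{BT} for discrete time. In discrete time, Junk \cite{Ju} proved right continuity of the critical exponent at points where it lies in $(1+2/d,2]$, and strict monotonicity for environments with finite support. Junk and Lacoin \cite{JL} identified the tail of the partition function under weak disorder. Our Proposition \ref{prop-tail} adapts their argument. To our knowledge, neither \eqref{conj} nor continuity at exponents larger than $2$ follows from these works. For three lattice bosons in dimension three, binding at the two-particle threshold is a consequence of the Efimov effect \cite{La}. The estimate of Section \ref{sec-low} follows a scheme introduced for planar point interactions in \cite{DFT}; see \cite{LZ} for its use with planar polymers.

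We have not determined whether $\bar p=2$ for every kernel in $d\ge3$. In the examples in low dimension we find $\bar p$ only up to a logarithmic factor.

Section 2 recalls the Feynman--Kac formula. Section 3 compares the critical values with each other, and Section 4 gives two criteria for deciding whether $b_p=b_2$. The cases $d\ge3$ and $d=1,2$ occupy Sections 5 and 6. Section 7 deals with discrete time.

\section{The Feynman--Kac formula}

Let $X$ be the random walk with generator $A$, started at $0$ and independent of $W$. Its law and expectation are denoted by $\P$ and $\E$, and we use the same letters for several independent copies. For a fixed path, $Y_t(X)=\int_0^tW(ds,X_s)$ is a finite sum of Brownian increments, and
$$E[Y_t(X)Y_t(X')]=L_t(X,X'):=\int_0^t\one_{\{X_s=X'_s\}}ds.$$
We put
$$Z_t(x)=\E\Big[e^{\sqrt b\,Y_t(X)-bt/2};\ X_t=x\Big],\qquad Z_t=\sum_xZ_t(x).$$
By the Feynman--Kac formula and time reversal, $u(t,0)$ and $Z_t$ have the same law for each $t$. The process $Z_t$ is a positive martingale. By dominated convergence, $t\mapsto Z_t(\cdot)$ is a.s. continuous in $\ell^1(\Z^d)$.

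We write $Z^y_t(x)$ and $Z_t^y$ when the walk starts at $y$. If $\theta_s$ denotes the time shift of the noise, the Markov property of $X$ gives the pathwise identity
\begin{equation}\label{flow}
Z_{s+t}(x)=\sum_yZ_s(y)\,Z^y_t(x)\circ\theta_s .
\end{equation}
For independent walks $X^1,\dots,X^n$ started at $y_1,\dots,y_n$,
\begin{equation}\label{replica}
E\prod_{i=1}^nZ_t^{y_i}(x_i)=\E\Big[\exp\Big(b\sum_{i<j}L_t(X^i,X^j)\Big);\ X^i_t=x_i\text{ for all }i\Big].
\end{equation}
For two walks started at $0$, the variable $L_\infty$ is exponential with mean $G/2$. Hence
\begin{equation}\label{b2}
\frac1{b_2}=\int_{\T^d}\frac{dk}{2\psi(k)},\qquad\text{and}\qquad \sup_tEZ_t^2=\infty\ \text{ if }b=b_2.
\end{equation}
Keeping in \eqref{replica} only the paths which do not jump, we get $EZ_t^n\ge\exp\big(bt\binom n2-nt\big)$, so that
\begin{equation}\label{upper}
b_n\le 2/(n-1).
\end{equation}

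We say that \emph{weak disorder} holds at $b$ if $\{Z_t,\ t\ge0\}$ is uniformly integrable. This is the case for $b<b_2$.

\section{Comparison of the critical values}

In this section we display the dependence on $b$ by writing $Z_t[b]$. Let $W'$ be an independent copy of $W$, and let $Y'_t$ be the corresponding exponent. Since $\sqrt b\,W+\sqrt\delta\,W'$ has the law of $\sqrt{b+\delta}\,W$, we may realize
\begin{equation}\label{split}
Z_t[b+\delta]=Z_t[b]\int e^{\sqrt\delta\,Y'_t(X)-\delta t/2}\mu_t(dX),
\end{equation}
where $\mu_t(dX)=Z_t[b]^{-1}e^{\sqrt b\,Y_t(X)-bt/2}\,\P(dX)$ is a probability which depends on $W$ only. The conditional expectation of \eqref{split} given $W$ is $Z_t[b]$. Therefore both boundedness in $L^p$ and weak disorder persist when $b$ decreases.

We shall use Nelson's hypercontractive inequality \cite{Ne}. It states that the Ornstein--Uhlenbeck operator $T_\rho$, which multiplies the $j$-th Wiener chaos by $\rho^j$, is a contraction from $L^p$ to $L^q$ when $1<p\le q$ and $\rho^2=(p-1)/(q-1)$. For a nonrandom probability $\mu$ on paths, set $R[b]=\int e^{\sqrt b\,Y_t-bt/2}d\mu$. Then $T_\rho R[b]=R[\rho^2b]$, and so
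\begin{equation}\label{hyper}
\big\|R[b]\big\|_q\le\Big\|R\Big[\frac{q-1}{p-1}\,b\Big]\Big\|_p,\qquad 1<p\le q.
\end{equation}

The main tool of the paper is the

\begin{proposition}\label{prop-comp}
For $2\le p<q$,
\begin{equation}\label{comp}
b_q+\frac{2(q-p)}{p(p-1)(q-2)}\,(b_2-b_q)\ \le\ b_p\ \le\ \frac{q-1}{p-1}\,b_q .
\end{equation}
\end{proposition}

\bpf
The second inequality is \eqref{hyper} with $\mu=\P$. In particular $b_q>0$.

The first inequality is an identity if $p=2$, so let $p>2$. Fix $b<b_q$ and $\delta>0$, and write $Z=Z_t[b]$. We condition on $W$ in \eqref{split} and apply \eqref{hyper} to the noise $W'$, with exponents $2$ and $p$. The second moment which results is an integral over two independent paths of law $\mu_t$. Thus
$$E\,Z_t[b+\delta]^p\le E\big[Z^pM^{p/2}\big],\qquad M=\iint e^{(p-1)\delta L_t(X,X')}\mu_t(dX)\mu_t(dX').$$
Let $\vartheta=(q-p)/(q-2)\in(0,1)$, so that $p=(1-\vartheta)q+2\vartheta$. By H\"older's inequality,
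$$E\big[Z^pM^{p/2}\big]\le\big(EZ^q\big)^{1-\vartheta}\Big(E\big[Z^2M^{p/(2\vartheta)}\big]\Big)^{\vartheta}.$$
Put $\delta'=p(p-1)\delta/(2\vartheta)$. As $p/(2\vartheta)\ge1$, Jensen's inequality yields
$$E\big[Z^2M^{p/(2\vartheta)}\big]\le E\Big[Z^2\iint e^{\delta'L_t}\,d\mu_t\,d\mu_t\Big]=\E\,e^{(b+\delta')L_t}.$$
The right-hand side is bounded in $t$ if $b+\delta'<b_2$, and $EZ^q$ is bounded because $b<b_q$. Consequently
$$b_p\ge b+\frac{2\vartheta}{p(p-1)}(b_2-b).$$
It remains to let $b$ increase to $b_q$.
\epf

We deduce from it the

\begin{theorem}\label{th-pbar}
The map $p\mapsto b_p$ is continuous on $[2,\infty)$. There exists $\bar p\in[2,\infty)$ such that it is constant on $[2,\bar p]$ and strictly decreasing on $[\bar p,\infty)$. In particular, \eqref{conj} holds if and only if $b_3<b_2$.
\end{theorem}

\bpf
The map is nonincreasing, so the second inequality in \eqref{comp} shows that it is continuous. By \eqref{upper}, $\bar p=\max\{p\ge2:\ b_p=b_2\}$ is finite. If $\bar p\le p<q$, then $b_q<b_2$, and the first inequality in \eqref{comp} gives $b_p>b_q$.
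\epf

\begin{remark}
Proposition \ref{prop-comp} uses only the Gaussian nature of the exponent. Its proof applies, for instance, to the It\^o equation on $\R^d$, $d\ge3$, with a noise which is white in time and has a bounded, nonnegative, compactly supported covariance in space.
\end{remark}

\section{Two criteria}

\subsection{A criterion for the boundedness of moments}

For $q>1$ let $\phi_q(t)=\sum_xEZ_t(x)^q$, and consider the condition
$$\phi_q(t)\le1\quad\text{for all }t\ge0.\leqno{(H_q)}$$

\begin{lemma}\label{lem-H}
If $q\ge2$, then $(H_q)$ holds for all $b\le b_q$.
\end{lemma}

\bpf
By \eqref{flow} and the inequality $(\sum c_y)^q\ge\sum c_y^q$ for $c_y\ge0$, we have $\phi_q(s+t)\ge\phi_q(s)\phi_q(t)$. If $b<b_q$, then $\phi_q(t)\le EZ_t^q$ is bounded in $t$, and this forces $\phi_q\le1$. The case $b=b_q$ follows by Fatou's lemma, since $Z_t(x)$ is continuous in $b$.
\epf

The converse is obtained by the method of \cite{JL}.

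\begin{proposition}\label{prop-tail}
Suppose that weak disorder and $(H_q)$ both hold at $b$. Then $P(\sup_tZ_t\ge v)\le Cv^{-q}$ for all $v\ge1$. In particular $\sup_tEZ_t^p<\infty$ for all $1\le p<q$.
\end{proposition}

\bpf
We first check that
\begin{equation}\label{ptp}
P\big(Z_t(x)\ge v\text{ for some }(t,x)\big)\le v^{-q},\qquad v>0.
\end{equation}
Only $v>1$ matters. Let $\sigma=\inf\{t:\max_xZ_t(x)\ge v\}$, and suppose that $r:=P(\sigma\le T)>v^{-q}$ for some $T$. At time $\sigma$ we restart from a site at which the maximum is attained, and we repeat this $j$ times. By \eqref{flow} and the strong Markov property of $W$, we obtain a stopping time $\sigma_j$ and a site $x_j$, known at that time, such that
$$P\big(\sigma_j\le jT,\ Z_{\sigma_j}(x_j)\ge v^j\big)\ge r^j.$$
On this event let $m$ be the first integer larger than $\sigma_j$. With conditional probability $1/2$ we have $W(m,x_j)\ge W(\sigma_j,x_j)$. In that case the path which stays at $x_j$ shows that $Z_m(x_j)\ge e^{-1-b/2}v^j$. Summing over the possible values of $m$, we get
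$$jT+1\ \ge\sum_{1\le m\le jT+1}\phi_q(m)\ \ge\ \tfrac12e^{-q(1+b/2)}(rv^q)^j,$$
which is absurd for large $j$. This proves \eqref{ptp}.

Next, for a probability $\nu$ on $\Z^d$, let $Z^\nu_t=\sum_y\nu(y)Z^y_t$. By Doob's inequality and translation invariance, for every $T>0$,
$$P\big(\sup_tZ^\nu_t\ge2\big)\le\sup_tE|Z^\nu_t-1|\le\sup_{t\ge T}E|Z_t-Z_T|+\big(\mathrm{Var}\,Z_T^\nu\big)^{1/2}.$$
Under weak disorder, the first term on the right tends to $0$ as $T\to\infty$. For the second one, \eqref{replica} with two walks started independently from $\nu$ gives
$$\mathrm{Var}\,Z_T^\nu=\E\big[e^{bL_T}-1\big]\le be^{bT}\,\E L_T\le bTe^{bT}\max_y\nu(y).$$
Hence there exists $\eta>0$ such that $P(\sup_tZ_t^\nu\ge2)\le2^{-q-1}$ whenever $\max\nu\le\eta$.

Now let $\tau_v=\inf\{t:Z_t=v\}$ for $v\ge1$. We apply \eqref{flow} at time $\tau_v$, with $\nu=Z_{\tau_v}(\cdot)/v$, and we use \eqref{ptp} on the event $\max\nu>\eta$. This gives
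$$P(\tau_{2v}<\infty)\le2^{-q-1}P(\tau_v<\infty)+(\eta v)^{-q}.$$
The numbers $c_j=2^{jq}P(\tau_{2^j}<\infty)$ thus satisfy $c_{j+1}\le c_j/2+(2/\eta)^q$, so they are bounded.
\epf

\begin{corollary}\label{cor-wd}
If weak disorder holds at $b_2$, then $\bar p=2$.
\end{corollary}

\bpf
Otherwise $b_q=b_2$ for some $q>2$. By Lemma \ref{lem-H} and Proposition \ref{prop-tail}, $Z_t$ would be bounded in $L^2$ at $b=b_2$, contrary to \eqref{b2}.
\epf

\subsection{A spectral criterion}

Fix an integer $n\ge3$. The relative positions of $n$ walks live in the group $\X=(\Z^d)^n/\Z^d$, where $\Z^d$ acts by simultaneous translation. Its dual is
$$\Gamma=\{k=(k_1,\dots,k_n)\in(\T^d)^n:\ k_1+\dots+k_n=0\}.$$
For a pair $e=\{i,j\}$, let $C_e=\{x\in\X:\ x_i=x_j\}$, and put $V=\sum_e\one_{C_e}$. Let $\HH_b$ be the generator of the relative motion, plus the multiplication by $bV$. It is a bounded self-adjoint operator on $\ell^2(\X)$, and
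$$\langle g,\HH_bg\rangle=b\langle g,Vg\rangle-D(g),\qquad D(g)=\int_\Gamma\Psi|\hat g|^2dk,\qquad\Psi(k)=\sum_{l=1}^n\psi(k_l).$$
By \eqref{replica} and H\"older's inequality,
\begin{equation}\label{kernel}
\phi_n(t)=e^{t\HH_b}(0,0),\qquad 0\le e^{t\HH_b}(x,y)\le EZ_t^n .
\end{equation}

We call a function on $\Gamma$ \emph{$e$-invariant}, for $e=\{i,j\}$, if it is unchanged by the maps $(k_i,k_j)\mapsto(k_i+h,k_j-h)$, $h\in\T^d$. A function $f\in\ell^2(\X)$ is supported in $C_e$ if and only if $\hat f$ is $e$-invariant. These maps preserve the Haar measure. Hence, if $F(k,h)\ge0$ is $e$-invariant in $k$ and $i\in e$,
\begin{equation}\label{average}
\int_\Gamma F(k,k_i)\,dk=\int_\Gamma\int_{\T^d}F(k,h)\,dh\,dk .
\end{equation}
For a family $f=(f_e)$ in $\ell^2(\X)$, with each $f_e$ supported in $C_e$, we define
$$\Q(f)=\int_\Gamma\frac{\big|\sum_e\hat f_e\big|^2}{\Psi}\,dk-\frac1{b_2}\sum_e\|f_e\|^2 .$$
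The integral is finite by \eqref{average} and \eqref{trans}. The following statement is a form of the Birman--Schwinger principle.

\begin{proposition}\label{prop-BS}
\begin{itemize}
\item[(i)] If $\Q(f)\le0$ for every such family, then $b_n=b_2$.
\item[(ii)] If $\Q(f)>0$ for some family such that $\Psi^{-1}\sum_e\hat f_e$ is bounded, then $b_n<b_2$.
\end{itemize}
\end{proposition}

\bpf
(i) Given $g\in\ell^2(\X)$, take $f_e=g\one_{C_e}$. Then $\sum_e\|f_e\|^2=\langle g,Vg\rangle$. By the Cauchy--Schwarz inequality on $\Gamma$,
$$\langle g,Vg\rangle=\Big\langle g,\sum_ef_e\Big\rangle\le D(g)^{1/2}\Big(\frac1{b_2}\langle g,Vg\rangle\Big)^{1/2}.$$
So $\HH_b\le0$ for $b\le b_2$, and $(H_n)$ holds by \eqref{kernel}. Since weak disorder holds for $b<b_2$, Proposition \ref{prop-tail} shows that $b_p=b_2$ for $2\le p<n$. The case $p=n$ follows by continuity.

(ii) Define $g$ by $\hat g=\Psi^{-1}\sum_e\hat f_e$. The assumption reads $\sum_e\|f_e\|^2<b_2D(g)$. Moreover
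$$D(g)=\sum_e\langle g,f_e\rangle\le\langle g,Vg\rangle^{1/2}\Big(\sum_e\|f_e\|^2\Big)^{1/2}.$$
Therefore $\langle g,\HH_{b_2}g\rangle>0$. By continuity, we can find $b<b_2$ and a finitely supported unit vector $g'$ with $c:=\langle g',\HH_bg'\rangle>0$. By Jensen's inequality for the spectral measure and by \eqref{kernel},
$$e^{ct}\le\langle g',e^{t\HH_b}g'\rangle\le\|g'\|_{\ell^1}^2\,EZ_t^n .$$
Thus $b_n\le b<b_2$.
\epf

\section{The case $d\ge3$}

Let $N(s)$ denote the measure of $\{k\in\T^d:\ \psi(k)\le s\}$. We begin with three particles.

\begin{proposition}\label{prop-three}
Suppose that $N(s)\le Cs^{3/2}$ for all $s>0$. Then $b_3<b_2$.
\end{proposition}

\bpf
Let $n=3$. We parametrize $\Gamma$ by $(k,k',-k-k')$ and write $\psi=\psi(k)$, $\psi'=\psi(k')$. Thus
$$\Psi(k,k')=\psi+\psi'+\psi(k+k').$$
Since $(1-\cos\alpha)(1-\cos\alpha')\ge0$ for all real $\alpha,\alpha'$, we have $\psi(k+k')+\psi(k-k')\le2\psi+2\psi'$. By convexity of $x\mapsto1/x$,
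\begin{equation}\label{sym}
\frac12\Big(\frac1{\Psi(k,k')}+\frac1{\Psi(k,-k')}\Big)\ge\frac1{2(\psi+\psi')} .
\end{equation}

For $\delta>0$ let $F=\psi^{-1}\one_{\{\psi>\delta\}}$, which is an even function on $\T^d$. Define $\hat f_{\{i,j\}}=F(k_l)$, where $l$ is the third index. This function is $\{i,j\}$-invariant, and $\Psi^{-1}\sum_e\hat f_e$ is bounded by $3\delta^{-2}$. By symmetry and \eqref{b2},
$$\Q(f)=6\iint\frac{F(k)F(k')}{\Psi(k,k')}\,dk\,dk'-3\iint F(k)^2\Big(\frac1{2\psi'}-\frac1{\Psi(k,k')}\Big)dk\,dk'.$$
We use \eqref{sym} in both integrals. In terms of the measure
$$\Lambda(dk,dk')=\frac{dk\,dk'}{\psi\,\psi'\,(\psi+\psi')},$$
the result is
\begin{align*}
\Q(f)&\ge3\Lambda(\psi>\delta,\ \psi'>\delta)-\tfrac32\Lambda(\psi>\delta)\\
&=\tfrac32\big[\Lambda(\psi>\delta,\ \psi'>\delta)-\Lambda(\psi>\delta,\ \psi'\le\delta)\big].
\end{align*}
As $\delta\to0$, the first term in the bracket increases to the total mass of $\Lambda$, which is positive. If this mass is finite, the second term tends to $0$. If it is infinite, it is enough to note that the second term stays bounded. Indeed, by the assumption on $N$,
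$$\Lambda(\psi>\delta,\ \psi'\le\delta)\le\int_{\psi>\delta}\frac{dk}{\psi^2}\int_{\psi'\le\delta}\frac{dk'}{\psi'}\le C'\delta^{-1/2}\delta^{1/2}.$$
In both cases $\Q(f)>0$ for small $\delta$, and Proposition \ref{prop-BS}(ii) applies.
\epf

We are now in a position to prove the conjecture.

\begin{theorem}\label{th-d3}
Let $d\ge3$, and let $a$ be any symmetric probability whose support generates $\Z^d$. Then $b_2>b_3>b_4>\cdots$. More precisely, $b_3<b_2$ and
$$b_n-b_{n+1}\ge\frac{2(b_2-b_3)}{n(n-1)^2},\qquad n\ge3.$$
The same holds for $d=1,2$ if $N(s)\le Cs^{3/2}$.
\end{theorem}

\bpf
Since the support of $a$ generates $\Z^d$, there is $c>0$ with $\psi(k)\ge c|k|^2$ on $[-\pi,\pi]^d$, see \cite[P7.5]{Sp}. For $d\ge3$ this gives $N(s)\le Cs^{3/2}$. Hence $b_3<b_2$ by Proposition \ref{prop-three}. The remaining inequalities follow from \eqref{comp} with $p=n$ and $q=n+1$, because $b_{n+1}\le b_3$.
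\epf

For the simple random walk we can treat all real orders. We rely on the following result of Birkner and Sun, proved in \cite{BS1} for $d\ge4$ and in \cite{BS2} for $d=3$. If $X$ and $X'$ are independent continuous time simple random walks, there is $b>b_2$ such that $\E[e^{bL_\infty(X,X')}\mid X]<\infty$ a.s.

\begin{theorem}\label{th-srw}
For the simple random walk in dimension $d\ge3$, the map $p\mapsto b_p$ is a decreasing homeomorphism from $[2,\infty)$ onto $(0,b_2]$.
\end{theorem}

\bpf
By Theorem \ref{th-pbar}, \eqref{upper} and Corollary \ref{cor-wd}, it suffices to show that weak disorder holds at $b=b_2$. We recall Birkner's argument \cite{Bi}. By the Cameron--Martin formula, the law of $Z_t$ under $Z_t\,dP$ is the law under $\P\times P$ of
$$\int e^{\sqrt b\,Y_t(X')-bt/2+bL_t(X,X')}\,\P(dX').$$
The conditional expectation of this variable given $X$ is at most $\E[e^{bL_\infty}\mid X]$, which is a.s. finite. These laws are therefore tight, which means that $\{Z_t\}$ is uniformly integrable.
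\epf

\section{The case $d=1,2$}\label{sec-low}

For $0<\eps\le1/4$ we take
\begin{equation}\label{example}
\psi(k)=\Big(\frac1d\sum_{l=1}^d\sin^2\frac{k^{(l)}}2\Big)^\gamma,\qquad\gamma=\frac d{2(1+\eps)}\in(0,1),
\end{equation}
where $k^{(l)}$ are the coordinates of $k\in\T^d$. If $a_0$ is the kernel of the lazy simple random walk, then $\psi=(1-\hat a_0)^\gamma$. The coefficients of the series $1-(1-x)^\gamma=\sum_{j\ge1}c_jx^j$ are positive and sum to one. So \eqref{example} corresponds to the symmetric probability $a=\sum_jc_ja_0^{*j}$, whose support is $\Z^d$.

In this section $c$ and $C$ denote positive absolute constants, which may change from line to line. We have $0\le\psi\le1$ and
$$N(s)\le Cs^{1+\eps}\quad(s>0),\qquad N(s)\ge cs^{1+\eps}\quad(0<s\le1).$$
An integration by parts gives
\begin{equation}\label{small}
\frac c\eps\,s^\eps\le\int_{\psi\le s}\frac{dh}{\psi(h)}\le\frac C\eps\,s^\eps,\qquad0<s\le1.
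\end{equation}
In particular the kernel is transient, and $b_2\ge c\eps$. Next let $\sigma>0$ and $1/2\le r<1$. Splitting $\T^d$ into the sets $\{2^{j-1}\sigma<\psi\le2^j\sigma\}$, $j\in\Z$, we get
\begin{equation}\label{dyadic}
\int_{\T^d}\frac{dh}{\psi(h)^r\max(\psi(h),\sigma)}\le C\sigma^{\eps-r}\Big(\sum_{j\le0}2^{j(1+\eps-r)}+\sum_{j>0}2^{j(\eps-r)}\Big)\le\frac{C\sigma^{\eps-r}}{1-r}.
\end{equation}
The factor $1/\eps$ appears in \eqref{small} but not in \eqref{dyadic}. This is the reason for the

\begin{proposition}\label{prop-plateau}
There is an absolute constant $c_0>0$ such that $b_n=b_2$ for every integer $n\ge3$ with $n\log(3n)\le c_0/\eps$.
\end{proposition}

\bpf
We check the hypothesis of Proposition \ref{prop-BS}(i). For each pair $e$ let
$$\sigma_e(k)=\sum_{l\notin e}\psi(k_l),\qquad J_e=\int_\Gamma|\hat f_e|^2\sigma_e^\eps\,dk .$$
The function $\sigma_e$ is $e$-invariant, and $0<\sigma_e\le n$ almost everywhere.

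We start with the diagonal terms of $\Q$. For $e=\{i,j\}$, it follows from \eqref{b2} and \eqref{average} that
$$\frac1{b_2}\|f_e\|^2-\int_\Gamma\frac{|\hat f_e|^2}\Psi\,dk=\int_\Gamma|\hat f_e|^2\Big(\frac1{4\psi(k_i)}+\frac1{4\psi(k_j)}-\frac1\Psi\Big)dk .$$
The expression in parentheses is nonnegative, because $\Psi\ge\psi(k_i)+\psi(k_j)$. Since also $\Psi\ge\sigma_e$, it is at least $1/(8\psi(k_i))$ on the set $\{\psi(k_i)\le\sigma_e/(8n)\}$. Using \eqref{average} and \eqref{small}, we obtain
\begin{equation}\label{diag}
\frac1{b_2}\|f_e\|^2-\int_\Gamma\frac{|\hat f_e|^2}\Psi\,dk\ge\frac c\eps\,(8n)^{-\eps}J_e .
\end{equation}

We turn to the other terms. Take $r=1-1/\log(3n)$, which lies in $[1/2,1)$. For $e\ne e'$ let
$$\sigma_{e,e'}=\sum_{l\in e\setminus e'}\psi(k_l),\qquad w_{e,e'}=\big(\sigma_{e',e}/\sigma_{e,e'}\big)^r .$$
As $w_{e,e'}w_{e',e}=1$, we have $2|\hat f_e\hat f_{e'}|\le w_{e,e'}|\hat f_e|^2+w_{e',e}|\hat f_{e'}|^2$. Therefore
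$$\sum_{e\ne e'}\int_\Gamma\frac{|\hat f_e\hat f_{e'}|}\Psi\,dk\le\sum_e\sum_{e'\ne e}\int_\Gamma|\hat f_e|^2\,\frac{w_{e,e'}}\Psi\,dk .$$
For given $e\neq e'$, choose $i\in e\setminus e'$. Then $\sigma_{e,e'}\ge\psi(k_i)$ and $\Psi\ge\max(\psi(k_i),\sigma_e)$, while $\sigma_{e',e}$ is $e$-invariant. By \eqref{average} and \eqref{dyadic},
$$\int_\Gamma|\hat f_e|^2\,\frac{w_{e,e'}}\Psi\,dk\le C\log(3n)\int_\Gamma|\hat f_e|^2\,\sigma_{e',e}^{\,r}\,\sigma_e^{\eps-r}\,dk .$$
Each index belongs to fewer than $n$ pairs. Hence, by H\"older's inequality,
$$\sum_{e'\ne e}\sigma_{e',e}^{\,r}\le n\sum_{l\notin e}\psi(k_l)^r\le n^{2-r}\sigma_e^r\le3n\,\sigma_e^r .$$
Together with \eqref{diag}, these estimates show that
$$\Q(f)\le\Big(Cn\log(3n)-\frac c\eps\,(8n)^{-\eps}\Big)\sum_eJ_e .$$
If $\eps n\log(3n)\le c_0\le1$, then $(8n)^\eps$ is bounded by an absolute constant. So $\Q(f)\le0$ provided $c_0$ is small enough.
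\epf

This leads to the

\begin{theorem}\label{th-low}
Let $d=1$ or $d=2$. For the kernel \eqref{example},
$$\frac c{\eps\log(1/\eps)}\le\bar p\le\frac C\eps .$$
In particular, for every $n$ there is a symmetric transient kernel on $\Z^d$ such that $b_2=b_3=\cdots=b_n$.
\end{theorem}

\bpf
The lower bound follows from Proposition \ref{prop-plateau} and $\bar p\ge2$. By \eqref{upper}, $b_n<b_2$ as soon as $n>1+2/b_2$. Since $b_2\ge c\eps$, this gives the upper bound.
\epf

Combining the theorem with Corollary \ref{cor-wd}, and recalling that weak disorder persists when $b$ decreases, we obtain the

\begin{corollary}\label{cor-low}
For the kernel \eqref{example} with $\eps$ small enough, weak disorder holds if and only if $b<b_2$.
\end{corollary}

\section{The case of discrete time}

Let $S$ be the discrete time simple random walk on $\Z^d$, $d\ge3$. Let $\omega(j,x)$, $j\ge1$, $x\in\Z^d$, be i.i.d. copies of a nonconstant real variable $\omega$ with $Ee^{\beta\omega}<\infty$ for all $\beta\in\R$. For complex $z$ such that $Ee^{z\omega}\ne0$, we set
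$$\zeta_z(j,x)=\frac{e^{z\omega(j,x)}}{Ee^{z\omega}},\qquad U_m(z)=\E\prod_{j=1}^m\zeta_z(j,S_j).$$
The critical moment exponent is
$$p^*(\beta)=\sup\Big\{p\ge1:\ \sup_mE\,U_m(\beta)^p<\infty\Big\},\qquad\beta>0.$$
Let $\varrho<1$ be the probability that two independent copies of $S$ meet at some positive time. The $L^2$ region is the interval $(0,\beta_2)$, where $\beta_2=\sup\{\beta>0:\ \varrho\,E\zeta_\beta^2<1\}$.

The splitting \eqref{split} is no longer available. We first find a substitute for \eqref{hyper}, using Bonami's tensorization argument \cite{Bo}.

\begin{lemma}\label{lem-disc}
Let $0<\beta<\beta'$ and $p>1$. There is $\eta\in(0,p-1)$ such that
$$\|U_m(\beta)\|_{p+\eta}\le\|U_m(\beta')\|_{p-\eta}\quad\text{for all }m.$$
\end{lemma}

\bpf
Since $\zeta_{\beta'}$ is a constant multiple of $\zeta_\beta^{\beta'/\beta}$, there is $x_0>0$ such that $\zeta_{\beta'}-\zeta_\beta$ has the sign of $\zeta_\beta-x_0$. If $\chi$ is a strictly convex $C^1$ function on $(0,\infty)$ of polynomial growth, then
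$$\chi(\zeta_{\beta'})-\chi(\zeta_\beta)\ge\chi'(\zeta_\beta)(\zeta_{\beta'}-\zeta_\beta)\ge\chi'(x_0)(\zeta_{\beta'}-\zeta_\beta).$$
The first inequality is strict with positive probability, and the last expression has mean zero. So $E\chi(\zeta_\beta)<E\chi(\zeta_{\beta'})$.

Let $K_\beta(s,q)=s^{-2}\log\|1+s(\zeta_\beta-1)\|_q$. By Taylor's formula, $K_\beta$ extends continuously to $[0,1]\times(1,\infty)$, with $K_\beta(0,q)=\frac{q-1}2\mathrm{Var}\,\zeta_\beta$. The previous paragraph shows that $K_\beta(s,p)<K_{\beta'}(s,p)$ for all $s\in[0,1]$. By compactness, $K_\beta(\cdot,p+\eta)\le K_{\beta'}(\cdot,p-\eta)$ for some $\eta\in(0,p-1)$. By homogeneity,
\begin{equation}\label{onesite}
\|g+h\zeta_\beta\|_{p+\eta}\le\|g+h\zeta_{\beta'}\|_{p-\eta}\qquad\text{for all numbers }g,h\ge0.
\end{equation}

This inequality extends to every polynomial in independent copies of $\zeta$ which has nonnegative coefficients and is affine in each variable. Indeed, we argue by induction on the number of variables. We apply \eqref{onesite} to the last variable, exchange the two norms by Minkowski's inequality, which is allowed since $p+\eta\ge p-\eta$, and apply the induction hypothesis to the other variables. As $U_m$ is such a polynomial, the lemma is proved.
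\epf

The slack in the second moment is now used at complex values of the parameter, as in Stein's interpolation theorem \cite{St}.

\begin{theorem}\label{th-disc}
The function $p^*$ is nonincreasing on $(0,\infty)$, and $p^*(\beta)>p^*(\beta')$ whenever $\beta<\beta'$ and $1<p^*(\beta')<\infty$. On $(0,\beta_2)$, the function $1/p^*$ is locally H\"older continuous with exponent $1/2$.
\end{theorem}

\bpf
Lemma \ref{lem-disc} shows that $\|U_m(\beta)\|_p$ is nondecreasing in $\beta$. Applied with $p=p^*(\beta')$, it also gives the strict inequality.

Fix $\beta_0\in(0,\beta_2)$. Since $E\zeta_\beta^2$ is increasing in $\beta$, we have $\varrho E\zeta_{\beta_0}^2<1$. Choose $r\in(0,\beta_0/2)$ so small that $Ee^{z\omega}\neq0$ and $\varrho E|\zeta_z|^2<1$ on the closed disc $|z-\beta_0|\le2r$. Let $\ell_m$ be the number of times in $\{1,\dots,m\}$ at which two independent copies of $S$ meet. Then $\P(\ell_m\ge j)\le\varrho^j$, and so
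\begin{equation}\label{complex}
E|U_m(z)|^2=\E\big[(E|\zeta_z|^2)^{\ell_m}\big]\le C
\end{equation}
on this disc, uniformly in $m$.

Let $\beta_0-r/2<\beta<\beta'<\beta_0+r/2$. Let $\mathcal D$ be the open disc with centre $\beta$ and radius $r$, slit along the segment $[\beta-r,\beta]$. Denote by $\lambda$ the harmonic measure of $\mathcal D$ seen from $\beta'$, and by $\vartheta$ the mass which it gives to the circle. The map $z\mapsto\sqrt{(z-\beta)/r}$ sends $\mathcal D$ onto a half disc, whence
$$\vartheta=\frac4\pi\arctan\sqrt{\frac{\beta'-\beta}r}\le\frac4\pi\sqrt{\frac{\beta'-\beta}r}.$$
Take $1\le q<p^*(\beta)$. Put $p(z)=q$ on the slit and $p(z)=2$ on the rest of the boundary, and define $p$ by $1/p=(1-\vartheta)/q+\vartheta/2$. Then $\frac p{p(z)}\lambda(dz)$ is a probability. The function $\log|U_m|$ is subharmonic in a neighbourhood of the closure of $\mathcal D$. By Jensen's inequality,
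$$U_m(\beta')^p\le\exp\Big(\int\log|U_m(z)|^{p(z)}\frac p{p(z)}\lambda(dz)\Big)\le\int|U_m(z)|^{p(z)}\frac p{p(z)}\lambda(dz).$$
On the slit, $E|U_m(z)|^q\le EU_m(\beta)^q$, which is bounded in $m$. On the circle we use \eqref{complex}. Hence $p^*(\beta')\ge p$. Letting $q$ increase to $p^*(\beta)$, we conclude that
$$0\le\frac1{p^*(\beta')}-\frac1{p^*(\beta)}\le\frac2\pi\sqrt{\frac{\beta'-\beta}r}.$$
\epf

\end{document}
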